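\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\Rp{\mathbb R_{\geq0}}
\newcommand\cC{\mathcal C}
\newcommand\cW{\mathcal W}
\newcommand\Alg{\mathbf{Alg}}
\newcommand\ICones{\mathbf{ICones}}
\newcommand\SCones{\mathbf{SCones}}
\newcommand\ACones{\mathbf{ACones}}
\newcommand\Sem[1]{\llbracket#1\rrbracket}
\newcommand\Tt{\mathsf{tt}}
\newcommand\Ff{\mathsf{ff}}
\newcommand\Lin{(\textbf{Lin})}
\newcommand\Lim{(\textbf{Lim})}
\newcommand\Exp{(\textbf{Exp})}

\title{Recursion forces analyticity:\\ the uniqueness of the cone model}
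\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integrable cones and analytic functions interpret higher-order
probabilistic programs with continuous data and recursion. Their
definition postulates a norm, order completeness, Scott continuity and
power series expansions. We derive this structure from integration and
recursion. Consider an extensional and measurable model of Linear
Logic built on any limit-closed class of algebras of the
subprobability monad on quasi-Borel spaces, and assume that every
endomorphism has some fixpoint. We prove that every $[0,1]$-valued
morphism is then a power series with nonnegative coefficients, and
that the model coincides with probabilistic coherence spaces at all
discrete simple types. It coincides with the analytic cone model at
all simple types if and only if it satisfies a law of large numbers.
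We also prove that integrable cones form a full subcategory of these
algebras, which disproves a conjecture of Ehrhard and Geoffroy.
\end{abstract}

\section*{Introduction}

A semantics of functional probabilistic programs must provide
integrals, function spaces and fixpoints. The extensional models in
use meet these requirements in different ways.
\begin{itemize}
\item Quasi-Borel spaces (QBSs)~\cite{HKSY} have function spaces and a
  subprobability monad, whose algebras are the spaces where one can
  integrate. They do not have fixpoints.
\item Domain-theoretic models~\cite{JP,VKS} obtain fixpoints by adding
  an order, as a separate piece of structure, and keeping only the
  Scott continuous maps.
\item In probabilistic coherence spaces (PCSs)~\cite{DE}, and in their
  continuous extensions, the measurable cones~\cite{EPTa} and the
  integrable cones of Ehrhard and Geoffroy~\cite{EG}, the order comes
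  from addition and programs denote power series.
\end{itemize}

\paragraph{Main motivation.}
The third approach says much more about programs than the other two,
but it rests on a long list of axioms. One would like to know whether
these describe one convenient model among many, or whether they are
forced by the problem. Ehrhard and Geoffroy raise several questions of
this kind. They observe that the unit ball of an integrable cone is an
algebra of the subprobability monad, and conjecture that some
homomorphisms between unit balls are not morphisms of cones, and that
their construction of fixpoints has no counterpart for general
algebras~\cite[\S4.1]{EG}. They ask whether the coefficients of power
series have to be nonnegative~\cite[\S2.1]{EG}. They also leave open
the problem of expressing directly the way in which an analytic
function respects integrals~\cite[\S8]{EG}. We address these questions
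by proving a uniqueness theorem.

\paragraph{Models without order.}
We call \emph{extensional model} a cartesian closed category of
algebras and measurable functions which contains the multilinear
homomorphisms, has the same limits as the algebras, and integrates
functions pointwise (Definition~\ref{def:model}). These properties
hold in any well-pointed Kleisli category of a Linear Logic
exponential on a limit-closed category of algebras, provided that
promotion is measurable. They mention no order, norm, continuity or
differentiability. Indeed, the category of all algebras and all
measurable functions satisfies them.

\paragraph{The uniqueness theorem.}
Assume that every endomorphism of such a model has a fixpoint, which
need not be least or canonical in any sense. We prove the following
(Theorems~\ref{th:taylor}, \ref{th:sandwich} and~\ref{th:unique}).
\begin{itemize}
\item Every morphism from any object to $[0,1]$ is the sum of a power
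  series with nonnegative multilinear coefficients.
\item The morphisms from the unit ball of a cone to a ground type
  include all analytic functions and are all stable. So the two
  exponentials of~\cite{EG} are the two extreme possibilities.
\item At discrete simple types, the model is the PCS model.
\item At all simple types, the model is the analytic model
  of~\cite{EG} if and only if its morphisms satisfy a law of large
  numbers.
\end{itemize}
The cone models are themselves extensional models in our sense. This
is because a measurable linear map between cones is automatically
Scott continuous (Theorem~\ref{th:full}), which disproves the first
conjecture above. The second one holds, and in
Section~\ref{sec:objects} we determine which algebras of functions
admit recursion.

\paragraph{The proof.}
Two functions on $[0,1]$ are incompatible with recursion. The
indicator of $\{0\}$ has no fixpoint. The indicator of $\{1\}$, which
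tests almost sure termination, would allow a recursive definition of a
Borel set to which all Borel sets reduce. The main work is to
manufacture one of these two functions from an arbitrary Borel
morphism which is not a nonnegative power series. Integration supplies
the missing regularity: a suitable average of reparameterizations of a
Borel function is the generating series of its Legendre coefficients.

\paragraph{Earlier work.}
Ehrhard, Pagani and Tasson arrived at stable functions by observing
that, if morphisms of cones are required to be monotonic, cartesian
closedness propagates monotonicity to all iterated
differences~\cite{EPTa}, \cite[\S7.2]{EG}. The induction in
Lemma~\ref{lem:ae} adapts their idea. Crubill\'e proved, using
theorems of Bernstein and McMillan, that stable functions on PCSs are
power series~\cite{Cru}. Both works assume monotonicity and Scott
continuity, which are conclusions here. The analytic exponential is
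known to be the free one, for PCSs~\cite{CEPT} and, by a recent result
of Geoffroy, Tasson and Walch, for integrable cones~\cite{GTW}.
Freeness bounds every model from below, and our contribution is the
bound from above. In spirit it is a converse to Kleene's fixpoint
theorem, as Davis's theorem~\cite{Dav} is a converse to Tarski's.
Geoffroy's convex QBSs~\cite{Geo} are an earlier construction of a
model inside the algebras of the subprobability monad. We borrow two
ideas from descriptive set theory: Christensen's automatic countable
additivity~\cite{Chr}, and Aumann's use of the Borel hierarchy as an
obstruction to measurable evaluation~\cite{Aum}.

\section{Preliminaries}

\subsection{Quasi-Borel spaces and algebras}
\label{sec:alg}

A QBS is a set $X$ with a collection of functions $\R\to X$, called
\emph{paths}, which contains the constants and is closed under
precomposition by Borel maps and under gluing along countable Borel
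partitions. A function is \emph{measurable} if it sends paths to
paths. QBSs form a complete cartesian closed category, of which
standard Borel spaces are a full subcategory. We write $T$ for the
subprobability monad. It is commutative, and for a standard Borel $X$,
the space $TX$ is the usual space of subprobability measures on
$X$~\cite{HKSY}.

We write $\Alg$ for the category of $T$-algebras. An algebra $B$
provides an element $\int\beta(r)\mu(dr)$ of $B$ for each path $\beta$
and each $\mu\in T\R$. In particular it has \emph{subconvex
combinations} $\sum_{i=1}^n\lambda_ix_i$, for $\lambda_i\geq0$ and
$\sum\lambda_i\leq1$. Limits of algebras are computed as limits of
QBSs. A measurable function between algebras is
\begin{itemize}
\item \emph{linear} if it preserves finite subconvex combinations;
\item a \emph{homomorphism} if it preserves all integrals.
\end{itemize}
The second notion is strictly stronger: the function sending
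$\mu\in T\R$ to the mass of its atomless part is linear and vanishes
on Dirac measures. A \emph{multihomomorphism} is a measurable function
$B_1\times\dots\times B_n\to C$ which is a homomorphism in each
argument. We allow $n=0$, which gives the constants. Since $T$ is
commutative, each subconvex combination $B^n\to B$ is a homomorphism,
and $(t,x)\mapsto tx$ is a multihomomorphism.

We set $I=[0,1]$, the free algebra on one point, and
$\Delta_n=\{p\in I^n\mid\sum p_i\leq1\}$. We write $\Delta=\Delta_2$,
$\Tt=(1,0)$ and $\Ff=(0,1)$.

For every standard Borel $X$, the algebra $TX$ can be built from $I$
by limits. First, $\Delta_n$ is isomorphic to the equalizer
$\{(p,s)\in I^n\times I\mid\frac1n\sum p_i=\frac sn\}$. Next, $T\N$ is
the inverse limit of the $\Delta_n$. Last, if $X$ is uncountable then
$X\simeq2^\N$, and $TX$ is the inverse limit of the $\Delta_{2^n}$ by
Kolmogorov's extension theorem (compare~\cite[\S10.2]{EG}). In each
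case the projections have the form
\begin{equation}\label{eq:proj}
  TX\to\Delta_n,\qquad \mu\mapsto(\mu(U_1),\dots,\mu(U_n)),
\end{equation}
for disjoint Borel sets $U_i$.

\subsection{Cones}
\label{sec:cones}

We use the integrable cones of~\cite{EG}, with the spaces $\R^n$ as
arities. Such a cone is a cancellative and positive $\Rp$-semimodule,
ordered by $x\leq x+y$, with a monotonic norm whose unit ball has lubs
of increasing sequences. It is equipped with \emph{tests} $m(s,x)$,
which are linear and $\omega$-continuous in $x$ and Borel in the
parameter $s$. The tests without parameter separate points and
determine the norm. A bounded function $\beta$ is a path if all the
functions $(s,r)\mapsto m(s,\beta(r))$ are Borel, and paths have
integrals, which commute with tests. The morphisms of $\ICones$ are
the linear, $\omega$-continuous, measurable and integral-preserving
maps of norm at most $1$.

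A measurable function $f$ between unit balls is \emph{stable} if it is
$\omega$-continuous and \emph{totally monotonic}, meaning that all its
iterated differences
$\sum_{S\subseteq\{1,\dots,n\}}(-1)^{n-|S|}f(x+\sum_{i\in S}u_i)$ are
nonnegative. It is \emph{analytic} if $f(x)=\sum_nh_n(x,\dots,x)$,
where $h_n$ is symmetric, measurable, and linear, $\omega$-continuous
and integral-preserving in each of its $n$ arguments. These functions
form the categories $\SCones$ and $\ACones$. We need the following
facts from~\cite{EG}.
\begin{enumerate}
\item[(C1)] The unit ball of an integrable cone is an algebra.
  $\ICones$ is complete, and taking unit balls preserves limits (\S4).
\item[(C2)] $\SCones$ and $\ACones$ are cartesian closed, their
  endomorphisms have least fixpoints, and the inclusions of $\ICones$
  in them preserve limits. In their function spaces, integrals are
  pointwise, and $\eta$ is a path exactly when
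  $(r,x)\mapsto\eta(r)(x)$ is measurable (\S\S7--9).
\item[(C3)] A multilinear map which is separately $\omega$-continuous
  is $\omega$-continuous and totally monotonic (\S2.4, \S7.3).
\item[(C4)] A PCS is the unit ball of an integrable cone of vectors
  with countably many coordinates, in which order, lubs and integrals
  are computed coordinatewise. On PCSs, the products and function
  spaces of $\ACones$ are those of the model of~\cite{DE} (\S10).
\end{enumerate}
We call \emph{ball} any algebra isomorphic to the unit ball of an
integrable cone.

\section{Measurability implies continuity}

Morphisms of cones are required to be $\omega$-continuous, whereas
homomorphisms of algebras are not. We show that the requirement is
redundant. The following lemma is classical~\cite{Chr}, and we recall
its short proof.

\begin{lemma}\label{lem:christensen}
Let $\nu:2^\N\to\Rp$ be Borel and finitely additive. Then
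$\nu(\N)=\sum_n\nu(\{n\})$.
\end{lemma}
\begin{proof}
The function $\nu'(A)=\nu(A)-\sum_{n\in A}\nu(\{n\})$ is Borel,
finitely additive and invariant under finite modifications of $A$. By
the topological zero-one law~\cite[8.47]{Kec}, each set
$\{\nu'\leq q\}$ is meager or comeager, so $\nu'$ has a constant value
$c$ on a comeager set $G$. For $k\in\{2,3\}$ and $i<k$, the map
$k^\N\to2^\N$ sending $z$ to $\{n\mid z_n=i\}$ is continuous and open,
so the preimage of $G$ is comeager. Hence $\N$ can be partitioned into
$k$ members of $G$. This gives $\nu'(\N)=2c=3c$, so $\nu'(\N)=0$.
\end{proof}

\begin{theorem}\label{th:full}
Every linear function between balls is $\omega$-continuous.
Consequently the unit ball functor $\ICones\to\Alg$ is full and
faithful.
\end{theorem}
\begin{proof}
A linear function $f$ between balls extends uniquely, by homogeneity,
to an additive, homogeneous and measurable map of cones of norm at
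most $1$. This extension preserves integrals if $f$ does. So it is
enough to prove the first statement.

Let $(x_n)$ increase to $x$ in the unit ball. Set $d_0=x_0$,
$d_{n+1}=x_{n+1}-x_n$, and $d_A=\sum_{n\in A}d_n\leq x$ for
$A\subseteq\N$. For every test $m$ we have
$m(s,d_A)=\sum_{n\in A}m(s,d_n)$, which is Borel in $(s,A)$. So
$A\mapsto d_A$ is measurable. If $m'$ is a test without parameter on
the codomain, Lemma~\ref{lem:christensen} applies to
$\nu(A)=m'(f(d_A))$ and gives
\[
  m'(f(x))=\sup_nm'(f(x_n))=m'(\sup_nf(x_n)).
\]
Since these tests separate points, $f(x)=\sup_nf(x_n)$.
\end{proof}

\section{Extensional models}

We now define the class of models to which the uniqueness theorem
applies, and establish the closure properties which hold before any
assumption on fixpoints.

\subsection{Basic definitions}

\begin{definition}\label{def:model}
An \emph{extensional model} is a category $\cC$ whose objects are
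algebras and whose morphisms are measurable functions, composed in the
usual way, which satisfies the following conditions.

\smallskip\noindent\Lin{} Every multihomomorphism between objects is a
morphism.

\smallskip\noindent\Lim{} The class of objects contains $I$ and is
closed under isomorphisms and small limits in $\Alg$. These limits are
also limits in $\cC$.

\smallskip\noindent\Exp{} $\cC$ is cartesian closed, and for each
$x\in B$, evaluation at $x$ is a homomorphism $(B\Rightarrow C)\to C$.

\smallskip\noindent
The model \emph{has fixpoints} if for each morphism $f:B\to B$ there
is $x\in B$ such that $f(x)=x$.
\end{definition}

Since constants are morphisms, the elements of $B\Rightarrow C$ are
the morphisms $B\to C$. By Section~\ref{sec:alg}, $TX$ is an object
for each standard Borel $X$.

\begin{example}\label{ex:models}
All algebras and all measurable functions form an extensional model,
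which does not have fixpoints. The categories $\SCones$ and $\ACones$,
with the balls as objects, are extensional models with fixpoints:
\Lin{} follows from Theorem~\ref{th:full}, and the rest from (C1) and
(C2).
\end{example}

\begin{remark}\label{rk:ll}
The three conditions are supplied by Linear Logic~\cite{Mel}. Let
$\mathcal L$ be a full subcategory of $\Alg$ which is closed under
limits, and is symmetric monoidal closed with unit $I$ and with the
algebras of homomorphisms as internal homs. Let $!$ be a linear
exponential comonad on $\mathcal L$. Suppose that its Kleisli category
is well-pointed and that the promotion maps $x\mapsto x^!$ are
measurable. Then this Kleisli category is an extensional model. Indeed
\Lin{} comes from dereliction and the Seely isomorphisms, \Lim{} holds
because the functor $\mathcal L\to\mathcal L_!$ is a right adjoint,
and \Exp{} holds because $B\Rightarrow C={!B}\multimap C$. We will not
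need the comonad itself.
\end{remark}

\subsection{The cone of scalar morphisms}

Fix an extensional model $\cC$. For an object $B$, let
\[
  H(B)=\{cf\mid c\in\Rp,\ f\in\cC(B,I)\},
\]
a set of bounded measurable functions $B\to\Rp$. When we say that an
element of $H(B)$ is a morphism, we mean that it belongs to
$\cC(B,I)$. By \Lin, morphisms into $I$ are closed under products and
subconvex combinations. So $H(B)$ contains the nonnegative constants
and is closed under sums and products. Preservation of limits provides
infinitary operations as well.

\begin{lemma}\label{lem:H}
The following properties hold, where sums and infima are pointwise.
\begin{enumerate}
\item[(a)] If $f_1,\dots,f_n\in H(B)$ and $\sum f_i$ is a morphism,
  then $(f_1,\dots,f_n):B\to\Delta_n$ is a morphism. In particular so
  is each $f_i$.
\item[(b)] If $d_n\in H(B)$ and all the partial sums of $\sum_nd_n$
  are morphisms, then $\sum_nd_n$ is a morphism.
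\item[(c)] If $g_n\in H(B)$ and $g_n-g_{n+1}\in H(B)$ for all $n$,
  then $\inf_ng_n\in H(B)$.
\item[(d)] Let $e:B\to\R$. If for each $\varepsilon>0$ there is a
  morphism $v:B\to I$ such that $e+\varepsilon v\in H(B)$, then
  $e\in H(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose $\varepsilon\in(0,1]$ such that each $\varepsilon f_i$ is a
morphism. By \Lim, the tuple $((\varepsilon f_i)_i,\sum f_i)$ is a
morphism into the equalizer
$\{(p,s)\in I^n\times I\mid\frac1n\sum p_i=\frac\varepsilon ns\}$.
Compose it with the homomorphism $(p,s)\mapsto p/\varepsilon$ from
this equalizer to $\Delta_n$.

(b) By (a) and \Lim, $(d_n)_n$ is a morphism $B\to T\N$. Compose it
with the total mass homomorphism.

(c) After scaling, $g_0$ is a morphism. By (a), so are all the $g_n$
and $g_n-g_{n+1}$. Together they define a morphism into the equalizer
\[
  \{(a,b)\in I^\N\times I^\N\mid
  \forall n\ \tfrac12a_n=\tfrac12(b_n+a_{n+1})\}.
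\]
On this algebra, $(a,b)\mapsto\inf_na_n$ is a homomorphism by
dominated convergence.

(d) For $n\geq1$, choose a morphism $v_n$ such that
$e+4^{-n}v_n\in H(B)$. By (b), both $w=\sum_{k\geq1}2^{-k}v_k$ and
$w-2^{-n}v_n$ are morphisms. Hence
\[
  g_n=e+2^{-n}w=(e+4^{-n}v_n)+2^{-n}(w-2^{-n}v_n)\in H(B).
\]
Since $g_n-g_{n+1}=2^{-n-1}w\in H(B)$, we conclude by (c).
\end{proof}

By (b), every power series on $I^n$ with nonnegative coefficients of
sum at most $1$ is a morphism. By (a), \Lim{} and~\eqref{eq:proj}, we
also get the following.

\begin{lemma}\label{lem:ground}
Let $X$ be standard Borel. A function $f:B\to TX$ is a morphism if and
only if $x\mapsto f(x)(U)$ is a morphism for each Borel
$U\subseteq X$.
\end{lemma}

\subsection{Averages and observations}

We write $H$ for $H(I)$. Cartesian closedness gives two more ways of
producing morphisms.

\begin{lemma}\label{lem:average}
Let $f\in H$, and let $a,b:I\to I$ be Borel functions with
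$a+b\leq1$. Then the function $t\mapsto\int_0^1f(a(r)+b(r)t)\,dr$
belongs to $H$.
\end{lemma}
\begin{proof}
We can assume that $f$ is a morphism. The map
$r\mapsto a(r)\cdot1+b(r)\cdot\mathrm{id}$ into the algebra
$I\Rightarrow I$ is measurable. Composition with $f$ is an
endomorphism of $I\Rightarrow I$, so it is measurable too. We can
therefore integrate $r\mapsto(t\mapsto f(a(r)+b(r)t))$ in
$I\Rightarrow I$, and the integral is pointwise by \Exp.
\end{proof}

\begin{definition}
An \emph{observation} is a function $\ell:H\to\Rp$ of the form
$\ell(f)=\lim_n\int f\,d\nu_n$, where the $\nu_n$ are finite signed
measures on $I$ such that $\int f\,d\nu_n$ is bounded uniformly in $n$
and in $f\in\cC(I,I)$.
\end{definition}

The measures may be signed, and nonnegativity is required only on
$H$. So each new inequality proved for all elements of $H$ can give a
new observation.

\begin{lemma}\label{lem:obs}
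If $\ell$ is an observation and $F\in H(B\times I)$, then
$x\mapsto\ell(F(x,\cdot))$ belongs to $H(B)$.
\end{lemma}
\begin{proof}
If $\eta$ is a path of $I\Rightarrow I$, then $(r,t)\mapsto\eta(r)(t)$
is Borel, because evaluation is a morphism. By \Exp, Fubini's theorem
and dominated convergence, $\ell$ is measurable and preserves
integrals on $I\Rightarrow I$. It is bounded there, so a positive
multiple of it is a homomorphism into $I$, hence a morphism. Compose
this morphism with the Curry transpose of a multiple of $F$.
\end{proof}

\section{Fixpoints force power series}
\label{sec:first-order}

In this section and the next one, $\cC$ is an extensional model
\emph{with fixpoints}. Our first goal is to determine $H$.

\subsection{Two forbidden functions}

Let $e_0,e_1:I\to I$ be the indicator functions of $\{0\}$ and
$\{1\}$.

\begin{proposition}\label{prop:forbidden}
Neither $e_0$ nor $e_1$ belongs to $H$.
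\end{proposition}
\begin{proof}
For $0<\varepsilon\leq1$, the function $\varepsilon e_0$ has no
fixpoint, so $e_0\notin H$. Assume that $e_1\in H$. We reach a
contradiction in three steps.

\smallskip\noindent$\blacktriangleright$ \emph{The function $e_1$ is a
morphism.}
The algebra $R=\{f\in I\Rightarrow I\mid\forall s<1\ f(s)=0\}$ is an
equalizer. It consists of those $ce_1$ which are morphisms. Let
$c_0>0$ be the supremum of these numbers $c$. Then
$c_0e_1=\sum_{n\geq1}2^{-n}c_0e_1$ is a morphism by
Lemma~\ref{lem:H}(b). The morphism $t\mapsto(s\mapsto c_0e_1(ts))$
takes its values in $R$, so it is a morphism $I\to R$ by \Lim. Its
composite with the homomorphism $f\mapsto f(1)/c_0$ from $R$ to $I$ is
$e_1$.

\smallskip\noindent$\blacktriangleright$ \emph{There is an infinitary
\textsc{nand} gate.}
Write the elements of $\Delta^\N$ as $(p_n,q_n)_{n\in\N}$, and
consider the morphisms $\Delta^\N\to I$ given by
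\[
  u=e_1\Big(\sum_n2^{-n-1}(p_n+q_n)\Big),\qquad
  \pi_n=u\,p_0\cdots p_{n-1}.
\]
Wherever $u\neq0$ we have $p_n+q_n=1$ for all $n$. Hence
$\pi_n-\pi_{n+1}=\pi_nq_n$, and $\sum_{k<n}\pi_kq_k+\pi_n=u$. By
Lemma~\ref{lem:H}(a,b,c), the functions $S=\sum_k\pi_kq_k$ and
$A=\inf_n\pi_n$ belong to $H(\Delta^\N)$. Since $S+A=u$,
Lemma~\ref{lem:H}(a) shows that $N=(S,A):\Delta^\N\to\Delta$ is a
morphism. On a sequence of booleans, $N$ returns $\Ff$ if all of them
are $\Tt$, and $\Tt$ otherwise.

\smallskip\noindent$\blacktriangleright$ \emph{Recursion evaluates all
Borel codes.}
Let $W$ be the set of finite sequences of natural numbers, and set
$P=(\Delta\times\Delta)^W$ and $Q=\Delta^W$. The conditional
$\mathsf{if}((p,q),(y,z))=py+qz$ is a multihomomorphism
$\Delta\times\Delta^2\to\Delta$. So we define a morphism
$G:P\times Q\to Q$ by
\[
  G(c,x)_w=\mathsf{if}\big(l_w,(v_w,N((x_{wn})_{n\in\N}))\big),
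  \qquad\text{where }c=(l_w,v_w)_{w\in W}.
\]
The endomorphism $y\mapsto(c\mapsto G(c,y(c)))$ of $P\Rightarrow Q$
has a fixpoint $y$. Being a morphism, $y$ is a Borel function.
Therefore
\[
  U=\{c\in K\mid y(c)_{\langle\rangle}=\Tt\}
\]
is a Borel subset of the Cantor space $K=(\{\Tt,\Ff\}^2)^W$.

An element $c$ of $K$ describes a circuit: the node $w$ is a leaf with
value $v_w$ if $l_w=\Tt$, and otherwise it is a \textsc{nand} gate
whose inputs are the nodes $wn$. Call $c$ \emph{well-founded} if every
infinite branch meets a leaf. In that case the equation
$y(c)=G(c,y(c))$ implies, by well-founded induction, that
$y(c)_{\langle\rangle}$ is the value of the circuit, whichever
fixpoint $y$ was chosen.

Say that $E\subseteq2^\N$ is \emph{coded} if there is a continuous
$\gamma:2^\N\to K$ such that each $\gamma(z)$ is well-founded, and has
value $\Tt$ exactly when $z\in E$. Clopen sets are coded, by making
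the root a leaf. If all the $E_n$ are coded, then so is the complement
of $\bigcap_nE_n$, by placing their circuits under a new root. Hence
every Borel set is coded, and is therefore of the form
$\gamma^{-1}(U)$ with $\gamma$ continuous. So the Borel rank of $U$
bounds the rank of every Borel subset of $2^\N$. This is impossible,
as the Borel hierarchy does not collapse~\cite[22.4]{Kec}.
\end{proof}

\subsection{The first derivative}

\begin{lemma}\label{lem:derivative}
If $f\in H$ has a right derivative at $0$, then $f'(0)\geq0$.
\end{lemma}
\begin{proof}
Let $\cW$ be the Banach algebra of the functions $\sum_ka_kt^k$ on $I$
with real coefficients and finite norm $\sum_k|a_k|$. Write
$w=w^+-w^-$ for the decomposition of $w\in\cW$ according to the signs
of its coefficients. If $w_n\in H\cap\cW$ converges to $w$ in $\cW$,
then
\[
  w+(w_n-w)^+=w_n+(w_n-w)^-\in H,
\]
and $(w_n-w)^+$ is an arbitrarily small multiple of a morphism. By
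Lemma~\ref{lem:H}(d), $H\cap\cW$ is therefore closed in $\cW$.

\smallskip\noindent$\blacktriangleright$
We first treat a function $g=\sum_ka_kt^k$ in $H\cap\cW$. Suppose that
$a_1<0$. Then $a_0>0$ since $g\geq0$. Set $\kappa=-a_1/a_0$. In $\cW$
we have $g(t/n)/a_0=1-\kappa t/n+O(n^{-2})$, so the elements
$(g(t/n)/a_0)^n$ of $H$ converge in $\cW$ to $w=e^{-\kappa t}$. Thus
$w\in H$. Moreover
\[
  w^n-w^{n+1}=w^{n+1}(e^{\kappa t}-1)\in H,
\]
because $e^{\kappa t}-1$ has nonnegative coefficients. By
Lemma~\ref{lem:H}(c), $e_0=\inf_nw^n\in H$, which contradicts
Proposition~\ref{prop:forbidden}. So $a_1\geq0$.

\smallskip\noindent$\blacktriangleright$
Let now $f\in H$ be arbitrary. By Lemma~\ref{lem:average}, $H$
contains
\[
  g(t)=\int_0^1f\big(a+\tfrac t2a(1-a)\big)\,da.
\]
For $\tau=t/2$, the map $a\mapsto r=a+\tau a(1-a)$ is an increasing
diffeomorphism of $I$, with derivative
\[
  1+\tau-2\tau a=\big(1-2\tau(2r-1)+\tau^2\big)^{1/2}.
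\]
The Legendre polynomials satisfy
$(1-2\tau z+\tau^2)^{-1/2}=\sum_kP_k(z)\tau^k$, with $P_1(z)=z$ and
$|P_k|\leq1$ on $[-1,1]$. Changing variables gives
\[
  g(t)=\sum_{k}\Big(\frac t2\Big)^k\int_0^1f(r)P_k(2r-1)\,dr.
\]
So $g\in\cW$, and the first case yields $\int_0^1(2r-1)f(r)\,dr\geq0$.
This holds for every element of $H$, in particular for
$r\mapsto f(hr)$ with $0<h\leq1$. If $f'(0)$ exists, the resulting
inequality reads $hf'(0)/6+o(h)\geq0$.
\end{proof}

\subsection{Higher derivatives}

We use Bernstein's theorem in the following form: a smooth function on
$(0,1)$ which is nonnegative together with all its derivatives is, on
this interval, the sum of a power series centered at $0$ with
nonnegative coefficients~\cite[Ch.~IV]{Wid}.

\begin{lemma}\label{lem:ae}
Each $f\in H$ is equal almost everywhere to a unique power series
$\hat f$ with nonnegative summable coefficients.
\end{lemma}
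\begin{proof}
We prove by induction on $n$ that $(-1)^n\int f\varphi^{(n)}\geq0$ for
all $f\in H$ and all smooth $\varphi\geq0$ with compact support in
$(0,1)$. The case $n=0$ is clear.

Assume the property for $n$. Given $\varphi$, choose $h<1$ such that
its support lies in $(0,h)$. The inductive hypothesis, applied to
$s\mapsto\varphi(hs)$, shows that
\[
  \ell(k)=(-1)^n\int_0^1k(s)\varphi^{(n)}(hs)\,ds
\]
is an observation. Let $f\in H$, and apply Lemma~\ref{lem:obs} to
$F(t,s)=f((1-h)t+hs)$. We find that $H$ contains the smooth function
\[
  g(t)=\frac{(-1)^n}h\int_0^1f(r)\,\varphi^{(n)}(r-(1-h)t)\,dr.
\]
By Lemma~\ref{lem:derivative},
$0\leq g'(0)=\frac{1-h}h(-1)^{n+1}\int f\varphi^{(n+1)}$, as required.

So all the distributional derivatives of $f$ on $(0,1)$ are
nonnegative. Each of them has a nonnegative second derivative, and is
therefore a convex, hence continuous, function. It follows that $f$ is
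almost everywhere equal to a smooth function to which Bernstein's
theorem applies. The coefficients are summable because $f$ is bounded.
\end{proof}

It remains to remove the exceptional null set. This is where the
second forbidden function is needed.

\begin{proposition}\label{prop:series}
For each $f\in H$ we have $f=\hat f$ everywhere on $I$.
\end{proposition}
\begin{proof}
The numbers $\hat f(0)$ and $\hat f(1)$ are limits of averages of $f$
over intervals. So $f\mapsto\hat f(0)$ is an observation. For
$i\in\{0,1\}$, set $c_i(f)=f(i)-\hat f(i)$. For the same reason,
$-c_i$ is an observation as soon as it is nonnegative on $H$.

\smallskip\noindent$\blacktriangleright$ \emph{We have $c_1=0$.}
Given $f\in H$, the function $F(t)=\int_0^1f(1-r+rt)\,dr$ belongs to
$H$ by Lemma~\ref{lem:average}. For $t<1$ we can replace $f$ by
$\hat f$ in this integral, whereas $F(1)=f(1)$. Thus
\[
  F=G+c_1(f)e_1,\qquad\text{where }G(t)=\int_0^1\hat f(1-r+rt)\,dr,
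\]
and $G$ is a power series with nonnegative coefficients.

Suppose that $c_1(f)>0$. After scaling we have $F(1)=1$ and
$\theta=G(1)<1$. Then $F^n=G^n+(1-\theta^n)e_1$ belongs to $H$, and
$G^n$ is $\theta^n$ times a morphism. Lemma~\ref{lem:H}(d) gives
$e_1\in H$, which is impossible. So $c_1\leq0$ on all of $H$, and
$-c_1$ is an observation. Applying it to $(t,s)\mapsto F(ts)$ by
Lemma~\ref{lem:obs}, we get $-c_1(f)e_1\in H$. Hence $c_1(f)=0$.

Applied to $t\mapsto f(at)$, this shows that $f(a)=\hat f(a)$ for all
$a>0$. So $f=\hat f+c_0(f)e_0$.

\smallskip\noindent$\blacktriangleright$ \emph{We have $c_0=0$.}
Suppose that $c_0(f)>0$. After scaling, $f(0)=1$ and
$\theta=\hat f(0)<1$. Applying the observation $k\mapsto\hat k(0)$ to
$(t,s)\mapsto f(ts)$ gives $\theta+(1-\theta)e_0\in H$. The powers of
this function are $\theta^n+(1-\theta^n)e_0$, so $e_0\in H$ by
Lemma~\ref{lem:H}(d), which is impossible. Hence $-c_0$ is an
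observation. Applying it to $(t,s)\mapsto f((t+s)/2)$ gives
$-c_0(f)e_0\in H$, and so $c_0(f)=0$.
\end{proof}

\begin{theorem}\label{th:cube}
For each object $B$ and each $F\in H(B\times I^n)$, there are
functions $c_k\in H(B)$, for $k\in\N^n$, such that
\[
  F(x,t)=\sum_{k\in\N^n}c_k(x)\,t_1^{k_1}\cdots t_n^{k_n}
  \qquad\text{for all }x\in B\text{ and }t\in I^n.
\]
In particular, the morphisms $I^n\to I$ are exactly the power series
with nonnegative coefficients of sum at most $1$.
\end{theorem}
\begin{proof}
For $k\geq1$, the $k$th coefficient of $f\in H$ is the limit, as $h$
decreases to $0$, of
\[
  \frac1{k!\,h^k}\sum_{j=0}^k(-1)^{k-j}\binom kjf(jh).
\]
By Proposition~\ref{prop:series} this quantity is nonnegative and
increasing in $h$. So it is bounded by its value at $h=1/k$, which is
bounded uniformly in $f\in\cC(I,I)$. Hence taking the $k$th
coefficient is an observation, and this is also clear for $k=0$.
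Lemma~\ref{lem:obs} gives the case $n=1$. The general case follows by
induction, all the terms being nonnegative.
\end{proof}

\begin{remark}
So no extensional model with fixpoints contains $\min(s,t)$, or
$\sqrt t$, or the parallel disjunction $s+t-st$ discussed
in~\cite[\S2.1]{EG}, although all three are Scott continuous.
Domain-theoretic models contain them because they do not satisfy \Lin.
For instance, $g\mapsto g(1)-g(0)$ is a homomorphism on the algebra of
Scott continuous functions $I\to I$, and it is not monotonic for the
pointwise order.
\end{remark}

\section{Uniqueness at higher types}

\subsection{Taylor expansion on an arbitrary object}

\begin{definition}
An \emph{expansion} of a function $f:B\to I$ on an algebra is a
sequence of bounded measurable functions $h_n:B^n\to\Rp$, symmetric
and linear in each argument, such that $f(x)=\sum_nh_n(x,\dots,x)$ for
all $x\in B$.
\end{definition}

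\begin{theorem}\label{th:taylor}
Every morphism $f:B\to I$ has an expansion with $h_n\in H(B^n)$ for
all $n$.
\end{theorem}
\begin{proof}
For $n\geq1$, the function
$(\vec x,\vec t\,)\mapsto f(\frac1n\sum_it_ix_i)$ is a morphism
$B^n\times I^n\to I$. By Theorem~\ref{th:cube}, $f(\sum_it_ix_i)$ is a
power series in $\vec t\in[0,1/n]^n$ whose coefficients belong to
$H(B^n)$. Let $n!\,h_n(x_1,\dots,x_n)$ be the coefficient of
$t_1\cdots t_n$, and let $h_0=f(0)$. The function $h_n$ is symmetric.

To prove linearity, substitute $s=\lambda t_1$ and $s'=\lambda't_1$ in
the series of $f(sx+s'x'+\sum_{i\geq2}t_ix_i)$. Comparing the
coefficients of $t_1\cdots t_n$ gives
\[
  h_n(\lambda x+\lambda'x',x_2,\dots,x_n)
  =\lambda h_n(x,x_2,\dots,x_n)+\lambda'h_n(x',x_2,\dots,x_n).
\]
Last, Proposition~\ref{prop:series} gives $f(tx)=\sum_na_nt^n$ for all
$t\in I$. Substituting $t=t_1+\dots+t_n$ shows that
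$a_n=h_n(x,\dots,x)$, and we conclude by taking $t=1$.
\end{proof}

\begin{theorem}\label{th:sandwich}
If an object $B$ of $\cC$ is a ball and $X$ is standard Borel, then
\[
  \ACones(B,TX)\subseteq\cC(B,TX)\subseteq\SCones(B,TX).
\]
\end{theorem}
\begin{proof}
Lemma~\ref{lem:ground} applies to all three models, so we can replace
$TX$ by $I$.

Let $f\in\cC(B,I)$, and let $(h_n)$ be an expansion of $f$. By
Theorem~\ref{th:full}, each $h_n$ is separately $\omega$-continuous.
By (C3), $f$ is a sum of $\omega$-continuous and totally monotonic
functions, so it is stable.

For the first inclusion we use a symmetrization argument of the kind
used to prove that the analytic exponential is free~\cite{CEPT,GTW}.
Let $f(x)=\sum_kh_k(x,\dots,x)$ be analytic with values in $I$. For
$N\geq1$, define a function on $(I\times B)^N$ by
\[
  g_N\big((s_j,x_j)_{j=1}^N\big)=\sum_{k=0}^NN^{-k}\sum_{\iota}
  h_k(x_{\iota(1)},\dots,x_{\iota(k)})
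  \prod_{j\notin\operatorname{im}\iota}s_j,
\]
where $\iota$ ranges over the injections
$\{1,\dots,k\}\to\{1,\dots,N\}$. It preserves integrals in each pair
$(s_j,x_j)$, and it is bounded by $f(\frac1N\sum_jx_j)\leq1$. So it is
a morphism by \Lin. Setting $s_j=1$ and $x_j=x$, we get a morphism
\[
  f_N(x)=\sum_{k=0}^N\Big(\prod_{i<k}\big(1-\tfrac iN\big)\Big)
  h_k(x,\dots,x).
\]
The numerical factors increase to $1$ with $N$, and each
$x\mapsto h_k(x,\dots,x)$ belongs to $H(B)$ by \Lin. Thus
$f_{N+1}-f_N\in H(B)$, and $f=\sup_Nf_N$ is a morphism by
Lemma~\ref{lem:H}(b).
\end{proof}

\subsection{The law of large numbers}

A nonlinear function cannot commute with integrals. It can however
commute with their approximation by empirical means, and this is what
distinguishes analytic functions from stable ones.

\begin{definition}
A measurable function $f:B\to I$ satisfies the \emph{law of large
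numbers} if, for each path $\beta$, each probability measure $\mu$ on
$\R$ and each $t\in[0,1)$,
\begin{equation}\label{eq:lln}
  f\Big(t\int\beta(r)\mu(dr)\Big)
  =\lim_{N\to\infty}\int f\Big(\frac tN\sum_{i=1}^N\beta(r_i)\Big)
  \mu(dr_1)\cdots\mu(dr_N).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:lln}
Let $(h_n)$ be an expansion of $f:B\to I$. Then $f$ satisfies the law
of large numbers if and only if each $h_n$ preserves integrals in each
argument.
\end{proposition}
\begin{proof}
Let $x=\int\beta(r)\mu(dr)$ and $y_N=\frac1N\sum_i\beta(r_i)$. By
multilinearity, $h_n(y_N,\dots,y_N)$ is an average of $N^n$ uniformly
bounded terms, and the proportion of those with pairwise distinct
indices tends to $1$. So its expectation tends to
\[
  Q_n=\int h_n(\beta(r_1),\dots,\beta(r_n))\,\mu(dr_1)\cdots\mu(dr_n).
\]
Since $h_n(y,\dots,y)\leq1$ for all $y$, and $t<1$, the right-hand
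side of~\eqref{eq:lln} is $\sum_nQ_nt^n$. The law therefore holds if
and only if
\begin{equation}\label{eq:moments}
  Q_n=h_n(x,\dots,x)\quad\text{for all }n,\ \beta\text{ and }\mu.
\end{equation}
This is clearly the case if the $h_n$ preserve integrals.

Conversely, fix $z_2,\dots,z_n\in B$ and $\vec s\in\Delta_n$, and
apply~\eqref{eq:moments} to the path
$r\mapsto s_1\beta(r)+\sum_{i\geq2}s_iz_i$. Both sides are polynomials
in $\vec s$. Comparing the coefficients of $s_1\cdots s_n$ gives
\[
  \int h_n(\beta(r),z_2,\dots,z_n)\mu(dr)=h_n(x,z_2,\dots,z_n).
\]
This extends to subprobability measures by homogeneity.
\end{proof}

Taking $\cC=\SCones$ in Theorem~\ref{th:taylor} and using
Theorem~\ref{th:full}, we obtain, for scalar functions, the direct
description sought in~\cite[\S8]{EG}.

\begin{corollary}
A stable function from a ball to $I$ is analytic if and only if it
satisfies the law of large numbers.
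\end{corollary}

\subsection{The uniqueness theorem}

\emph{Simple types} are generated by $\sigma::=X\mid\sigma\Rightarrow
\sigma$, where $X$ ranges over standard Borel spaces. A type is
\emph{discrete} if all the spaces occurring in it are countable. We
write $\Sem\sigma$ and $\Sem\sigma_a$ for the interpretations of
$\sigma$ in $\cC$ and in $\ACones$, starting from
$\Sem X=\Sem X_a=TX$. The two models \emph{coincide} on a class of
types if, for these types, there are isomorphisms of algebras
$\Sem\sigma\simeq\Sem\sigma_a$ which are identities at ground types
and commute with application. They then have the same morphisms
between these types. A \emph{context} is a finite product of objects
$\Sem\sigma$.

\begin{theorem}\label{th:unique}
Let $\cC$ be an extensional model with fixpoints. On discrete types,
$\cC$ coincides with $\ACones$, that is, with the PCS model. Moreover,
the following conditions are equivalent.
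\begin{enumerate}
\item[(i)] $\cC$ coincides with $\ACones$ on all simple types.
\item[(ii)] Every morphism from a context to $I$ satisfies the law of
  large numbers.
\item[(iii)] Every linear morphism from a context to $I$ is a
  homomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (i) implies (ii) by Proposition~\ref{prop:lln}. Condition
(ii) implies (iii) because, for a linear $f$, the right-hand side
of~\eqref{eq:lln} is $t\int f(\beta(r))\mu(dr)$.

We now build the isomorphism $\Sem\sigma\simeq\Sem\sigma_a$ by
induction on $\sigma$, assuming either that $\sigma$ is discrete or
that (iii) holds. Write
$\sigma=\sigma_1\Rightarrow\dots\Rightarrow\sigma_k\Rightarrow X$. By
the inductive hypothesis, we identify the context
$B=\prod_i\Sem{\sigma_i}$ with the ball $\prod_i\Sem{\sigma_i}_a$.

\smallskip\noindent$\blacktriangleright$ \emph{Points.}
Let $f\in\cC(B,I)$, with the expansion $(h_n)$ of
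Theorem~\ref{th:taylor}. Fixing all the arguments of $h_n$ but one
gives a linear element $l$ of $H(B)$, which is $\omega$-continuous by
Theorem~\ref{th:full}. If (iii) holds, then $l$ preserves integrals.
If $\sigma$ is discrete, then $B$ is a PCS by (C4), and
$\omega$-continuity gives $l(x)=\sum_al_ax_a$ for some nonnegative
coefficients $l_a$. So $l$ again preserves integrals, by monotone
convergence. In both cases $f$ is analytic.

By Theorem~\ref{th:sandwich} and Lemma~\ref{lem:ground}, it follows
that $\cC(B,TX)=\ACones(B,TX)$. Through uncurrying, we identify the
underlying sets of $\Sem\sigma$ and $\Sem\sigma_a$ with this set of
functions. This identification commutes with application.

\smallskip\noindent$\blacktriangleright$ \emph{Paths.}
If $\eta$ is a path of $\Sem\sigma$, then $(r,x)\mapsto\eta(r)(x)$ is
measurable, since evaluation is a morphism. So $\eta$ is a path of
$\Sem\sigma_a$ by (C2).

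Conversely, a path $\eta$ of $\Sem\sigma_a$ extends to a homomorphism
$T\R\to\Sem\sigma_a$. Uncurrying it in $\ACones$ gives an analytic
function $T\R\times B\to TX$, which is a morphism of $\cC$ by
Theorem~\ref{th:sandwich}. Currying in $\cC$ gives a measurable
function $T\R\to\Sem\sigma$, which sends the Dirac measure at $r$ to
$\eta(r)$. So $\eta$ is a path of $\Sem\sigma$.

\smallskip\noindent$\blacktriangleright$ \emph{Integrals.}
They are pointwise in both models by \Exp. So the identification is an
isomorphism of algebras.
\end{proof}

\begin{remark}
The equivalent conditions are not automatic. They fail in $\SCones$,
where the mass of the atomless part of a measure is a morphism
$T\R\to I$. At discrete types no condition is needed. In particular,
every extensional model with fixpoints has least fixpoint operators at
these types, and with them it is equationally fully abstract for
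discrete probabilistic PCF, since the PCS model is~\cite{EPTb}.
\end{remark}

\section{The algebras which admit recursion}
\label{sec:objects}

Fixpoints constrain the objects of a model as well as its morphisms.
Let $X$ be a nonempty QBS, and let $I^X$ be the algebra of measurable
functions $X\to I$, with pointwise integrals. A \emph{slice} is a
subalgebra $K$ of $I^X$, with the induced paths, which contains every
real linear combination of its elements whose values lie in $I$. Such
an algebra need not be complete for the pointwise order. For example,
the sequences tending to $0$ form a slice of $I^\N$, by dominated
convergence.

\begin{theorem}\label{th:objects}
For a slice $K$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $K$ is an object of some extensional model with fixpoints.
\item[(ii)] $K$ is closed under pointwise suprema of increasing
  sequences.
\item[(iii)] $K$ is a ball.
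\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). Let $0=k_0\leq k_1\leq\cdots$ be a sequence in $K$ with
pointwise supremum $k$, and set $Z_n=\{u\in K\mid u\leq k-k_n\}$. Let
$X_n$ be the set where $k>k_n$. The algebra $Z_n$ is isomorphic to the
equalizer formed by the pairs $(u,s)\in K\times\prod_{x\in X_n}I$ such
that $u(x)=(k-k_n)(x)\,s_x$ on $X_n$ and $u(x)=0$ elsewhere. So
$Z=\prod_nZ_n$ is an object. Since $K$ is a slice, the formula
\[
  M(s,z)_n=s(k_{n+1}-k_n)+z_{n+1}
\]
defines a homomorphism $I\times Z\to Z$. A fixpoint $z$ of the
morphism $M(1,\cdot)$ satisfies $z_0=k_n+z_n\geq k_n$ for all $n$. As
$z_0\leq k$, we get $k=z_0\in K$, which proves (ii).

Assume (ii). Equip $\Rp K$ with the supremum norm and with the tests
$(s,u)\mapsto u(\xi(s))$, for $\xi$ a path of $X$. Since $K$ is a
slice, the order induced by addition is the pointwise order, and the
unit ball is $K$. This unit ball is $\omega$-complete by (ii). The
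tests are $\omega$-continuous, separate points, determine the norm and
define the paths of $K$. Integrals exist because $K$ is a subalgebra.
So $\Rp K$ is an integrable cone, which proves (iii).

Finally, (iii) implies (i) by Example~\ref{ex:models}.
\end{proof}

In particular, no extensional model with fixpoints contains all
algebras. In this precise sense, the second conjecture
of~\cite[\S4.1]{EG} is true.

\section*{Conclusion}

Integrable cones can be recovered from the theory of QBSs without
adding any order-theoretic structure.
\begin{itemize}
\item Their linear morphisms are exactly the homomorphisms of algebras
  of the subprobability monad.
\item In an extensional model over these algebras, the existence of
  fixpoints forces scalar morphisms to be nonnegative power series.
\item On simple types, there is exactly one extensional model with
  fixpoints which satisfies the law of large numbers, namely the
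  analytic one.
\end{itemize}
Our proofs use extensionality whenever an identity between functions
is read as an identity between morphisms, and they use Borel
measurability both to average and to exclude the test for almost sure
termination. They say nothing about exponentials which are not
well-pointed, or about weaker notions of measurability. It also
remains to classify the models lying between the analytic and the
stable one. By Theorem~\ref{th:unique}, any of them which differs from
the analytic model on simple types must contain a linear morphism
which does not preserve integrals.

\end{document}
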